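\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{On rigid and flexible bicycle polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

This paper concerns a discrete version of a question about bicycle tracks. A bicycle is a segment of fixed length whose rear end always moves in the direction of the segment. The two tracks of a closed ride usually reveal which way it went. The exceptions come from {\it bicycle curves}, along which a chord of constant length can slide while subtending an arc of constant length. The same curves appear in the plane case of Ulam's problem on bodies that float in equilibrium in every position \cite{Au,BLPT}. Wegner \cite{We1,We2} constructed non-circular examples using elliptic functions. For certain ratios of the arc to the perimeter, the disc is the only floating body \cite{AKZ,BMO,Ta}.

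The polygonal version is due to Tabachnikov \cite{Ta}. We use the definition given by Tabachnikov and Tsukerman \cite{TT}. Let $2\le k\le n/2$, and let $V=(V_j)$, $j\in\Z/n\Z$, be an equilateral plane $n$-gon. It is a {\it bicycle $(n,k)$-gon} if, for every $j$, the quadrilateral $V_jV_{j+1}V_{j+k+1}V_{j+k}$ is a {\it Darboux butterfly}: the reflection in the perpendicular bisector of $V_{j+1}V_{j+k}$ takes $V_j$ to $V_{j+k+1}$. In other words, a discrete bicycle transformation takes $V$ to itself, with the indices shifted by $k$. The $k$-diagonals of such a polygon are all equal. For a convex equilateral polygon, this equality is equivalent to the butterfly condition \cite{Ta}.

Throughout, the $n$ vertices are assumed to be distinct; the sides may cross. A polygon is {\it regular} if a rotation takes each vertex to the next one, so star polygons are included. Regular polygons are bicycle polygons.

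The problem posed in \cite{TT} is to find the pairs $(n,k)$ for which there are no other ones. We call such pairs {\it rigid}. We call a pair {\it flexible} if there is a continuous one-parameter family of bicycle $(n,k)$-gons whose angles vary. The convex version of the question is Problem 3 in \cite{Ta}.

Let us recall what is known. There are two {\it elementary families} of flexible pairs: $n$ even and $k$ odd \cite{Ta}, and $n=2k\ge6$, the analog of Zindler's curves. Convex bicycle polygons are regular if $k=2$, if $k=3$ and $n$ is odd, if $n=2k+1$, and if $n=3k$ \cite{Ta}. The pairs $(4k,k)$ with even $k$ are rigid \cite{TT}. Connelly and Csik\'os \cite{CC,Cs} showed that, outside of the elementary families, the convex regular polygon cannot be deformed. As far as we know, no non-regular example outside of these families has been found.

Our main result is a complete solution of the problem from \cite{TT}.

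\begin{theorem} \label{main}
Let $2\le k\le n/2$. The pair $(n,k)$ is rigid in the following cases:\\
1) $n$ is odd, and either $k\in\{2,3\}$ or $n\in\{2k+1,\,3k-1,\,3k,\,3k+1\}$;\\
2) $n$ and $k$ are even, and either $k=2$ or $n\in\{2k+2,\,3k,\,4k\}$;\\
3) $(n,k)=(17,4)$.\\
Every other pair is flexible.
\end{theorem}

Thus rigidity is the exception: for each $n$, it holds for at most five values of $k$. The first flexible pair outside of the elementary families is $(13,5)$.

The list is explained by the lattice
\begin{equation} \label{lattice}
\LL=\{(x,y)\in\Z^2:\ y\equiv kx \bmod n\},\qquad \mu=\min_{(x,y)\in\LL\setminus\{0\}}(|x|+|y|).
\end{equation}
A vector of $\LL$ describes a closed path made of sides and $k$-diagonals. If $\mu\le4$, there is such a path with at most four edges, and its monodromy forces rigidity outside of the elementary families. If $\mu\ge5$, we construct polygons from elliptic functions. They close up when a certain triangle contains a suitable point of $\LL$, and the inequality $\mu\ge5$ produces such a point, with very few exceptions. One exception, $(17,4)$, turns out to be rigid.

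The polygons that we use for Theorem \ref{main} need not be convex. However, the same construction gives many convex ones.

\begin{theorem} \label{convex}
There is an open dense set $U\subset(0,1/2)$ with the following property. If $K\subset U$ is compact, $n$ is sufficiently large, and $k/n\in K$, then there is a one-parameter family of non-regular strictly convex bicycle $(n,k)$-gons.
\end{theorem}

In particular, non-regular convex bicycle $n$-gons exist for every sufficiently large $n$, including prime $n$. On the other hand, for a fixed $k$, convexity imposes a Diophantine condition.

\begin{theorem} \label{dioph}
For every $k\ge4$, there is a constant $C$ with the following property. Suppose that $k$ is even or $n$ is odd, and that a non-regular convex bicycle $(n,k)$-gon exists. Then ${\rm dist}(n\xi,\Z)\le C/n$ for some root $\xi\in(0,1/2)$ of the equation $\tan\pi k\xi=k\tan\pi\xi$. Consequently, such $n$ form a set of density zero.
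\end{theorem}

Compare this with Theorem \ref{main}, by which all pairs with $k\ge4$ and $n\ge4k+2$ are flexible. We do not obtain a complete list of pairs in the convex case.

Some of our tools are known. The monodromy is that of \cite{TT}. The butterfly condition is a case of the cross-ratio equation \cite{BP}, whose periodic solutions are expressed in theta functions in \cite{HMNP}. Our polygons are discrete versions of Wegner's curves \cite{We2}, which are pressurized elastica \cite{BLPT}; for discrete pressurized elastica and their B\"acklund transformations, see \cite{HSS}. The main new step is to decide when the polygons close up.

Theorem \ref{main} is proved in Sections \ref{basic}--\ref{flex}, except for the pair $(17,4)$, which is treated in Section \ref{case}. Theorems \ref{convex} and \ref{dioph} are proved in Section \ref{conv}.

\section{Monodromy and rigid pairs} \label{basic}

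Identify the plane with $\C$, and put $e_j=V_{j+1}-V_j$, $f_j=V_{j+k}-V_j$.

\begin{lemma} \label{butterfly}
A polygon with distinct vertices is a bicycle $(n,k)$-gon if and only if $a=|e_j|$ and $b=|f_j|$ do not depend on $j$, and the numbers $e_je_{j+k}/(f_jf_{j+1})$ are real and positive. In this case $a\ne b$, and
\begin{equation} \label{refl}
e_{j+k}=\omega_j\bar e_j,\qquad f_{j+1}=\omega_j\bar f_j,\qquad |\omega_j|=1.
\end{equation}
\end{lemma}

\proof The reflection in the definition has a linear part $z\mapsto-\omega_j\bar z$ that takes $e_j$ to $-e_{j+k}$ and $f_j$ to $-f_{j+1}$. This gives (\ref{refl}) and the stated conditions. If $a=b$, the reflection fixes $V_j$, so $V_{j+k+1}=V_j$, a contradiction.

Conversely, the conditions imply (\ref{refl}) with $\omega_j=e_je_{j+k}/a^2$. The vector
$$
d=V_{j+k}-V_{j+1}=f_j-e_j=f_{j+1}-e_{j+k}
$$
then satisfies $d=\omega_j\bar d$. Hence $z\mapsto-\omega_j\bar z$ is the linear part of the reflection that swaps $V_{j+1}$ and $V_{j+k}$. This reflection takes $V_{j+1}-e_j$ to $V_{j+k}+e_{j+k}$.
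\proofend

Let $V$ be a bicycle $(n,k)$-gon. To a vector $e$, assign the matrix
$$
L(e)=\begin{pmatrix}1&\lambda e\\ \lambda\bar e&1\end{pmatrix},\qquad \det L(e)=1-\nu|e|^2,\qquad \nu=\lambda^2.
$$
This is the bicycle monodromy along a segment, in complex notation. The adjugate of $L(e)$ is $L(-e)$. Equations (\ref{refl}) give the Butterfly Lemma of \cite{TT} in the form
\begin{equation} \label{flat}
L(f_{j+1})L(e_j)=L(e_{j+k})L(f_j).
\end{equation}

Given $(x,y)\in\LL$, start at $V_j$ and make $x$ steps that increase the index by $k$, and $y$ steps that decrease it by $1$. A negative number means steps in the opposite direction. This path is closed. Let $M_j=M_j^{(x,y)}$ be the product of the matrices $L$ along it, with the first step on the right.

Equation (\ref{flat}) says that the matrices $L$ define a flat connection on the grid $\Z^2$. A reversed step contributes the inverse matrix times a scalar that depends only on the length of the step. It follows that $M_j$ does not depend on the order of the steps, that the matrices $M_j^{(x,y)}$ with the same $j$ commute, and that
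\begin{equation} \label{inter}
L(e)M_j=M_{j'}L(e)
\end{equation}
whenever $e=V_{j'}-V_j$ is a side or a $k$-diagonal.

\begin{lemma} \label{rank}
If $y\ne0$, then $M_j$ has rank one at $\lambda=1/a$. If $x\neq0$ and $n\ne2k$, then $M_j$ has rank one at $\lambda=1/b$.
\end{lemma}

\proof Make the steps along the sides consecutively. At $\lambda=1/a$, their matrices have rank one, and $L(e')L(e)=0$ only if $e'=-e$. This does not happen for consecutive sides because $V_{j+2}\ne V_j$. So their product has rank one. The other factors are invertible since $a\ne b$. The second claim is proved in the same way, using $V_{j+2k}\ne V_j$.
\proofend

A product of the matrices $L$ has rows $(A,\lambda B)$ and $(\lambda\bar B,\bar A)$, where $A,B\in\C[\nu]$ and the bar conjugates the coefficients. Here $A(0)=1$, and $B(0)$ is the sum of the steps, which is zero for a closed path. Therefore
\begin{equation} \label{form}
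M_j=T_jI+\nu N_j,\qquad N_j=\begin{pmatrix}iu_j&\lambda v_j\\ \lambda\bar v_j&-iu_j\end{pmatrix},
\end{equation}
with $T_j,u_j\in\R[\nu]$ and $v_j\in\C[\nu]$. The degree of $M_j$ in $\lambda$ is exactly $|x|+|y|$. The matrices $N_j$ also satisfy (\ref{inter}), which reads
\begin{equation} \label{uv}
v_{j'}-v_j=-i(u_j+u_{j'})\,e,\qquad i(u_{j'}-u_j)=\nu\,(e\bar v_j-\bar e v_{j'}).
\end{equation}

\begin{lemma} \label{circle}
Suppose that constants $u_j\in\R$, $v_j\in\C$, not all zero, satisfy (\ref{uv}) along all the sides. Then $V$ is regular.
\end{lemma}

\proof By the second equation, $u_j=u$ does not depend on $j$, and $e_j\bar v_j=\bar e_jv_{j+1}$. If $u=0$, then $v_j=v\ne0$, and all the sides are parallel to $v$. Consecutive sides cannot be opposite, so the polygon does not close up.

Hence $u\ne0$, and the first equation gives $v_j=-2iu(V_j-O)$ for some point $O$. Since $|v_{j+1}|=|v_j|$, the polygon is inscribed in a circle. It is equilateral and $V_{j+2}\ne V_j$, so it is regular.
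\proofend

\begin{proposition} \label{rigid}
The pairs in cases 1) and 2) of Theorem \ref{main} are rigid.
\end{proposition}

\proof In each case, $\LL$ contains a vector with $|x|+|y|\le4$, namely one of $(1,k)$, $(2,-1)$, $(2,-2)$, $(3,3k-n)$, $(4,0)$. If $y=0$, then $n\neq2k$. By Lemma \ref{rank}, the respective matrices $N_j$ are not zero.

Since $M_j$ has degree at most 4 in $\lambda$, each $v_j$ is constant and $\deg u_j\le1$. Let $c_j$ be the coefficient of $\nu$ in $u_j$. The first equation (\ref{uv}) gives
$$
c_{j+1}=-c_j,\qquad c_{j+k}=-c_j.
$$
As $n$ is odd or $k$ is even, all $c_j$ vanish, and Lemma \ref{circle} applies.
\proofend

\section{Elliptic polygons} \label{ell}

Fix real parameters
\begin{equation} \label{param}
0<r<1,\qquad -1<s<r,
\end{equation}
and put $q=rs$, $h=\sqrt r$. Note that $q$ may be negative. Consider the theta function
$$
\theta(z)=\prod_{l\ge0}(1-q^lz)(1-q^{l+1}/z),\qquad z\in\C\setminus\{0\}.
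$$
One has $\theta(1/z)=-\theta(z)/z$ and, for $q\ne0$, $\theta(qz)=-\theta(z)/z$. The zeros are simple and lie at the integer powers of $q$; if $q=0$, the only zero is $z=1$. It follows from (\ref{param}) that $\theta$ does not vanish on the circles $|z|=h^{\pm1}$, $|z|=r^{\pm1}$, nor at $z=r^{-2}$. Define
$$
F(z)=\frac{\theta(z/h^3)}{\theta(hz)},\qquad w(z)=\frac{\theta(z/h)}{\theta(hz)}=-\frac zh\,\frac{\theta(h/z)}{\theta(hz)},\qquad Y(X)=\frac{\theta(rX)}{X\,\theta(r/X)}.
$$
On the unit circle, $|w|=1/h$ and $|Y|=1$. The next lemma is a form of the classical addition formula.

\begin{lemma} \label{add}
Let $|X|=1$, $X\ne1$. Then
\begin{equation} \label{addition}
Y(X)F(Xz)-F(z)=C(X)\,w(z)\,w(Xz),
\end{equation}
where $C(X)$ does not depend on $z$, and $C(X)^2/Y(X)$ is a negative real number.
\end{lemma}

\proof Let $q\ne0$. The substitution $z\mapsto qz$ multiplies both $F(z)$ and $w(z)w(Xz)$ by $r^2$. Next,
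$$
F(h)=-\frac1r,\qquad F(hX)=-\frac1{rY(X)},\qquad F(h/X)=-\frac{Y(X)}r,
$$
so the left hand side of (\ref{addition}) vanishes at $z=h$ and $z=h/X$. Hence its ratio to $w(z)w(Xz)$ is holomorphic and invariant under $z\mapsto qz$. This ratio is therefore constant. Comparing the residues at $z=1/h$, we find
$$
C(X)=\kappa\,\frac{\theta(X)}{X\,\theta(r/X)},\qquad \kappa=\frac{r\,\theta(r^{-2})}{\theta(1/r)}\in\R\setminus\{0\}.
$$
The identity extends to $q=0$ by continuity. Finally, $C(X)^2/Y(X)=-\kappa^2|\theta(X)|^2/|\theta(rX)|^2$.
\proofend

To describe the argument of $Y$, put
$$
\sigma(\rho,t)=\frac1\pi\arctan\frac{\rho\sin2\pi t}{1-\rho\cos2\pi t},\qquad
G(t)=\sum_{l\ge0}\big[\sigma(rq^l,t)-\sigma(sq^l,t)\big].
$$
The function $G$ is odd and 1-periodic. The factors of $\theta(rX)$ are $1-rq^lX$ and $1-sq^l/X$. Adding their arguments, we obtain
\begin{equation} \label{argY}
Y(e^{2\pi it})=e^{-2\pi i(t+G(t))}.
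\end{equation}

\begin{proposition} \label{constr}
Let $m,p$ be integers such that $\gcd(m,p,n)=1$ and $n$ divides neither $2m$ nor $km$. Suppose that
\begin{equation} \label{close}
G\left(\frac mn\right)\equiv\frac pn,\qquad G\left(\frac{km}n\right)\equiv\frac{kp}n\pmod1.
\end{equation}
Put $X=e^{2\pi im/n}$ and $Y=Y(X)$. Then, for all but finitely many $z$ on the unit circle,
$$
V_j=Y^jF(X^jz)
$$
is a bicycle $(n,k)$-gon. Its angles vary with $z$, so the pair $(n,k)$ is flexible.
\end{proposition}

\proof By (\ref{argY}) and (\ref{close}), $Y=e^{-2\pi i(m+p)/n}$ and $Y(X^k)=Y^k$. In particular, $V_{j+n}=V_j$. Put $w_j=w(X^jz)$. Lemma \ref{add} gives
$$
e_j=Y^jC(X)\,w_jw_{j+1},\qquad f_j=Y^jC(X^k)\,w_jw_{j+k}.
$$
The lengths of these vectors are non-zero and do not depend on $j$, and
$$
\frac{e_je_{j+k}}{f_jf_{j+1}}=\frac{C(X)^2/Y(X)}{C(X^k)^2/Y(X^k)}>0.
$$

To apply Lemma \ref{butterfly}, we need distinct vertices. Suppose that $V_{j+d}=V_j$ for infinitely many $z$ on the circle. Then $Y^dF(X^dz)=F(z)$ identically. The only pole of $F$ on the circle $|z|=1/h$ is $1/h$, so $X^d=1$, and then $Y^d=1$. Thus $n$ divides $md$ and $pd$, and hence $d$.

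Finally,
\begin{equation} \label{turn}
\frac{e_{j+1}}{e_j}=Y\,\frac{w(X^{j+2}z)}{w(X^jz)}.
\end{equation}
For $j=0$, this meromorphic function of $z$ vanishes at $z=1/h$, because $X^2\ne1$. Its modulus is 1 on the unit circle, so it is not constant there.
\proofend

It remains to solve the two equations (\ref{close}) for the two unknowns $r,s$. We do this by a degree argument.

\begin{proposition} \label{triangle}
Let $0<t_1<t_2<1/2$, and consider the triangle with vertices
$$
O=(0,0),\qquad A=\left(\tfrac12-t_1,\tfrac12-t_2\right),\qquad B=(t_1,t_2).
$$
Let $Z=(Z_1,Z_2)$ be an interior point of this triangle with $Z_1\ge t_1$. Then $(G(t_1),G(t_2))=Z$ for some $r,s$ satisfying (\ref{param}).
\end{proposition}

\proof Put $S(\rho)=(\sigma(\rho,t_1),\sigma(\rho,t_2))$. Both coordinates are smooth and strictly increasing on $[-1,1]$, and $S(-1)=-B$, $S(0)=O$, $S(1)=A$. The map
$$
\Psi(r,s)=(G(t_1),G(t_2))=\sum_{l\ge0}\big[S(rq^l)-S(sq^l)\big]
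$$
is continuous on the closed topological disc
$$
D_\eps=\{0\le r\le1,\ -1\le s\le r,\ |rs|\le1-\eps\}.
$$
The boundary of $D_\eps$ consists of four segments and two arcs of hyperbolas.

On the segment $s=r$, one has $\Psi=O$. On the segments $r=1$ and $s=-1$, the series telescopes, and $\Psi=A$ and $\Psi=B$, respectively. On the segment $r=0$, the point $\Psi=-S(s)$ travels from $B$ to $O$ within the convex set $\{(x,y):x<t_1\}\cup\{B\}$. This set does not contain $Z$.

For the arcs, we use the following estimate. Let $\phi\in C^2[0,1]$ with $\phi(0)=0$, and let $0\le\rho\le1$, $0<Q<1$, $Q\le c\le1$. Then, uniformly in $\rho$ and $c$,
\begin{equation} \label{riemann}
\sum_{l\ge0}\big[\phi(\rho Q^l)-\phi(c\rho Q^l)\big]=\frac{1-c}{1-Q}\,\phi(\rho)+O(1-Q).
\end{equation}
Indeed, replace $\phi(c\rho Q^l)$ by its linear interpolation between $\rho Q^{l+1}$ and $\rho Q^l$. The error is $O((1-Q)^2Q^{2l})$, and the resulting sum telescopes.

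On both arcs, $r$ and $|s|$ are at least $1-\eps$. On the arc $q=1-\eps$, apply (\ref{riemann}) with $\phi=S$, $\rho=r$, $Q=q$, $c=s/r$. We see that $\Psi$ is within $O(\eps)$ of the segment $OA$. On the arc $q=-(1-\eps)$, regroup the series:
$$
\Psi=\sum_{l\ge0}\big[S(rq^{2l})-S(s^2\,rq^{2l})\big]+\sum_{l\ge0}\big[S(r^2\,sq^{2l})-S(sq^{2l})\big].
$$
Apply (\ref{riemann}) with $Q=q^2$ to the functions $S(\rho)$ and $-S(-\rho)$:
$$
\Psi=\frac{1-s^2}{1-q^2}\,A+\frac{1-r^2}{1-q^2}\,B+O(\eps).
$$
The coefficients lie in $[0,1]$, and their sum is $1+(1-r^2)(1-s^2)/(1-q^2)=1+O(\eps)$. So $\Psi$ is within $O(\eps)$ of the segment $AB$.

Therefore, for small $\eps$, the loop $\Psi(\partial D_\eps)$ avoids $Z$, and it is homotopic to the boundary of the triangle in the complement of $Z$. It follows that $\Psi$ takes the value $Z$ in the interior of $D_\eps$.
\proofend

\section{Flexible pairs} \label{flex}

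For completeness, we start with the elementary families.

\begin{lemma} \label{elem}
The pair $(n,k)$ is flexible if $n$ is even and $k$ is odd, or if $n=2k\ge6$.
\end{lemma}

\proof In the first case, take $V_j=(1+(-1)^j\eps)e^{2\pi ij/n}$, as in \cite{Ta}. The reflection in the line through the origin at angle $\pi(2j+k+1)/n$ swaps $V_j$ with $V_{j+k+1}$, and $V_{j+1}$ with $V_{j+k}$.

In the second case, let $c_0,\dots,c_{k-1}$ be small real numbers. The equations
$$
c_j^2+b^2\sin^2(\delta_j/2)=1,\qquad \delta_0+\dots+\delta_{k-1}=\pi
$$
determine $b>0$ and angles $\delta_j$ close to $\pi/k$. Extend the sequences by $c_{j+k}=-c_j$, $\delta_{j+k}=\delta_j$, and put $\phi_0=0$, $\phi_{j+1}=\phi_j+\delta_j$, $\zeta_j=e^{i(\phi_j+\phi_{j+1})/2}$. By the implicit function theorem, the condition $\sum_{j=0}^{k-1}c_j\zeta_j=0$ defines a manifold of dimension $k-2$ through $c=0$.

On this manifold, there are $k$-periodic points $O_j$ with $O_{j+1}-O_j=c_j\zeta_j$. Put $V_j=O_j-be^{i\phi_j}/2$. Then $f_j=be^{i\phi_j}$, and $e_j,e_{j+k}$ are equal to $(c_j\mp ib\sin(\delta_j/2))\zeta_j$. So Lemma \ref{butterfly} applies, with $a=1$. The shape varies because $|c_j|$ is the distance between the midpoints of consecutive $k$-diagonals.
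\proofend

Now we translate Section \ref{ell} into the language of the lattice (\ref{lattice}). Let $\LL'$ be an image of $\LL$ under sign changes and, possibly, the interchange of the coordinates. Call a pair of vectors $t,g\in\LL'$ {\it good} if:
\begin{itemize}
\item $0<t_1<t_2<n/2$ and $g_1\ge t_1$;
\item $g$ is an interior point of the triangle with vertices $0$, $t$, $(n/2,n/2)-t$;
\item $t$, $g$ and $n\Z^2$ generate $\LL'$.
\end{itemize}

\begin{lemma} \label{good}
If some $\LL'$ contains a good pair, then $(n,k)$ is flexible.
\end{lemma}

\proof By Proposition \ref{triangle}, there are $r,s$ such that $G(t_1/n)=g_1/n$ and $G(t_2/n)=g_2/n$. Let $(m,m')$ and $(p,p')$ be the vectors of $\LL$ corresponding to $t$ and $g$. As $G$ is odd, $G(m/n)=p/n$ and $G(m'/n)=p'/n$. Since $m'\equiv km$ and $p'\equiv kp$ mod $n$, this is (\ref{close}).

The numbers $|m|,|m'|$ lie in $(0,n/2)$, so $n$ divides neither $2m$ nor $km$. Finally, $(1,k)\in\LL$, so the last condition on a good pair implies $\gcd(m,p,n)=1$. Apply Proposition \ref{constr}.
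\proofend

The next lemma shows where the number 5 comes from.

\begin{lemma} \label{five}
Let $\mu\ge5$, and let $t,g$ be a basis of $\LL'$ such that
\begin{equation} \label{ineq}
0<t_1\le g_1,\qquad g_1-1\le g_2\le t_2<n/2.
\end{equation}
Then the pair $t,g$ is good.
\end{lemma}

\proof The lattice has index $n$ in $\Z^2$, and (\ref{ineq}) fixes the sign of the determinant: $g_1t_2-g_2t_1=n$. Put $D=t_2-t_1$ and $E=g_2-g_1\ge-1$. Then
$$
D-E=|t_1-g_1|+|t_2-g_2|\ge\mu\ge5,
$$
and in particular $D>0$. One has $Dg-Et=(n,n)$, that is,
$$
g=\frac2D\Big(\Big(\frac n2,\frac n2\Big)-t\Big)+\frac{E+2}D\,t.
$$
Both coefficients are positive, and their sum $(E+4)/D$ is less than 1.
\proofend

\begin{proposition} \label{most}
If $\mu\ge5$ and $(n,k)\ne(17,4)$, then $(n,k)$ is flexible.
\end{proposition}

\proof Apply the Euclidean algorithm to the second coordinates of the basis $(0,-n),(1,k)$ of $\LL$. Each new vector is the last but one plus a positive multiple of the last. In the resulting sequence, consecutive vectors form a basis and the first coordinates strictly increase. The second coordinates alternate in sign, and their absolute values strictly decrease to zero.

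Let $P$ be the last vector whose second coordinate exceeds the first in absolute value, and let $P'$ be the next one. The vector $(1,k)$ has this property. After a reflection, if needed, $P=(x,y)$ and $P'=(x',-y')$, where
$$
1\le x<y,\quad x<x',\quad 0\le y'<y,\quad y'\le x',\quad \gcd(x,x')=1,\quad n=xy'+x'y.
$$
Moreover, $x+y\ge5$ and $x'+y'\ge5$. If $x=1$, then $y=k$.

We shall use an elementary fact: if $3\le d<d'$ are integers and $c=\lfloor d'/d\rfloor+1$, then $d'\ge2c$, with equality only for $(d,d')=(3,4)$ or $(3,6)$. In each of the following five cases, we look for a basis satisfying (\ref{ineq}). We check the inequalities that are not immediate.

{\it Case 1: $x\ge3$.} Let $c=\lfloor x'/x\rfloor+1$, $g=P$, and $t=cP-P'=(cx-x',cy+y')$. Then $0<t_1\le x$, and
$$
n-2t_2=(x'-2c)y+(x-2)y'\geq0.
$$
Equality requires $y'=0$ and $(x,x')=(3,4)$ or $(3,6)$. The first possibility contradicts $x'+y'\ge5$, and the second contradicts $\gcd(x,x')=1$.

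{\it Case 2: $y'\ge3$.} Rotate the lattice through $90^\circ$. Let $c=\lfloor y/y'\rfloor+1$, $g=(y',x')$, and $t=(cy'-y,cx'+x)$. Then $0<t_1\le y'$, and
$$
n-2t_2=(y-2c)x'+(y'-2)x>0.
$$

From now on, $x\le2$ and $y'\le2$. The vectors $P_j=(x'-jx,y'+jy)$ lie in the reflected lattice, and any two consecutive ones form its basis.

{\it Case 3: $x'\ge5$.} Choose $j\ge2$ with $2j+1\le x'\le2j+2$, and let $t=P_j$, $g=P_{j-1}$. Then $t_1\ge x'-2j>0$, and
$$
n-2t_2=(x'-2j)y-(2-x)y'\ge y-y'>0,
$$
$$
g_2-g_1=y'-x'+(j-1)(x+y)\ge5(j-1)-(2j+2)\ge-1.
$$

{\it Case 4: $x'=3$.} Then $y'=2$. Let $t=P_1=(3-x,y+2)$ and $g=P_0=(3,2)$. One has $n-2t_2=2x+y-4>0$.

{\it Case 5: $x'=4$.} Then $x=1$, $y=k\ge4$, $y'\in\{1,2\}$, and $n=4k+y'$. The basis $t=P=(1,k)$, $g=P+P'=(5,k-y')$ satisfies (\ref{ineq}) if $k-y'\ge4$.

By Lemmas \ref{good} and \ref{five}, only the pairs $(17,4)$, $(18,4)$ and $(22,5)$ are left. The last one is covered by Lemma \ref{elem}. For $(18,4)$, take the vectors $t=(2,8)$ and $g=(5,2)$ of $\LL$. Then $g=\frac23(7,1)+\frac16(2,8)$. The vectors $t,g$ generate $\LL$ modulo $18\Z^2$ because $\gcd(2,5)=1$. So this pair is good.
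\proofend

For example, for $(n,k)=(13,5)$, Case 4 yields $t=(1,5)$ and $g=(3,2)$.
\medskip

\noindent{\bf Proof of Theorem \ref{main}.} Suppose that $\mu\le4$, and let $(x,y)\in\LL$ be a shortest vector, with $x\ge0$. Recall that $2\le k\le n/2$. If $x=0$, then $(n,k)=(4,2)$. If $x=1$, then $k\le3$. If $x=2$, then $n\in\{2k,2k+1,2k+2\}$. If $x=3$, then $n\in\{3k-1,3k,3k+1\}$. If $x=4$, then $n\in\{2k,4k\}$.

Each of these pairs is either flexible by Lemma \ref{elem}, or belongs to case 1) or 2) of the theorem. Those two cases are rigid by Proposition \ref{rigid}. The pairs with $\mu\ge5$ are flexible by Proposition \ref{most}, except for $(17,4)$, which is rigid by Proposition \ref{seventeen} below.
\proofend

\section{Convex polygons} \label{conv}

As $r\to0$, the polygons of Section \ref{ell} approach regular ones. We look for convex examples near this limit.
\medskip

\noindent{\bf Proof of Theorem \ref{convex}.} Put $\gamma(t)=t-G(t)$. Expanding $\sigma$ in a Fourier series, we find
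$$
\gamma(t)=t-\sum_{l\ge1}\frac{r^l-s^l}{1-r^ls^l}\,\frac{\sin2\pi lt}{\pi l}.
$$
This is a real analytic function of $(r,s,t)$ for $|r|,|s|<1$. At $r=0$, one has $\gamma=t+\sigma(s,t)$, and
\begin{equation} \label{mob}
\tan\pi\gamma=\frac{1+s}{1-s}\tan\pi t,
\end{equation}
\begin{equation} \label{der}
\frac{\partial\gamma}{\partial r}=-\frac{(1-s^2)\sin2\pi t}\pi,\qquad
\frac{\partial\gamma}{\partial s}=\frac{\sin2\pi t}{\pi(1-2s\cos2\pi t+s^2)}.
\end{equation}

Fix an integer $m\ge4$ and a root $\rho_0\in(0,1/2)$ of the equation $\tan\pi m\rho=m\tan\pi\rho$. There is a root between any two consecutive poles of $\tan\pi m\rho$ in $(0,1/2)$. So, as $m$ varies, these roots form a dense set. Put $\tau=\tan\pi m\rho_0$. It is finite and non-zero, hence $\sin2\pi m\rho_0\ne0$.

Let $s_0=(1-m)/(1+m)$. By (\ref{mob}), the system
\begin{equation} \label{system}
\frac{\gamma(m\delta)}\delta=1,\qquad \gamma(m\rho)=\rho+J
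\end{equation}
holds at $(r,s,\delta,\rho)=(0,s_0,0,\rho_0)$ for a suitable integer $J$. Here the left hand side of the first equation is extended analytically to $\delta=0$. By (\ref{der}), the Jacobian with respect to $(r,s)$ at this point is a non-zero multiple of
$$
\frac1{1-2s_0\cos2\pi m\rho_0+s_0^2}-\frac1{(1-s_0)^2}\ne0.
$$
Thus (\ref{system}) defines analytic functions $r(\delta,\rho)$ and $s(\delta,\rho)$ near $(0,\rho_0)$.

We claim that $\partial r/\partial\rho\ne0$ at this point. Otherwise, the first equation gives $\partial s/\partial\rho=0$, and the second gives $m\gamma'(m\rho_0)=1$. But (\ref{mob}) implies
$$
m\gamma'(m\rho_0)=\frac{1+\tau^2}{1+\tau^2/m^2}>1.
$$

Therefore $r(0,\rho)>0$ on a small open interval $I$ with endpoint $\rho_0$. Let $k/n$ lie in a fixed compact subset of $I$, and let $n$ be large. Then $r=r(1/n,k/n)$ and $s=s(1/n,k/n)$ satisfy (\ref{param}). The hypotheses of Proposition \ref{constr} hold with $p=m-1$, and $YX^2=e^{2\pi i/n}$.

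It remains to check convexity. The factors of $\theta(hz)$ are $1-hq^lz$ and $1-hsq^l/z$. Hence $\chi(t)=\arg\theta(he^{2\pi it})$ is a smooth 1-periodic function with $\chi'=O(h)$. For $z=e^{2\pi it}$, one has $w(z)=-(z/h)e^{-2i\chi(t)}$. By (\ref{turn}), the exterior angles of the polygon are
$$
\frac{2\pi}n-2\left[\chi\Big(t+\frac{(j+2)m}n\Big)-\chi\Big(t+\frac{jm}n\Big)\right]=\frac{2\pi}n\,\big(1+O(mh)\big).
$$
Their sum is $2\pi$. If $I$ is chosen small enough, then $h$ is small and all the angles lie in $(0,\pi)$. So the polygon is strictly convex.

Let $U$ be the union of the intervals $I$ over all $m$ and $\rho_0$. It is open and dense, and each of its compact subsets is covered by finitely many compact subintervals of these intervals.
\proofend

\noindent{\bf Proof of Theorem \ref{dioph}.} All constants below depend only on $k$, and we may assume that $n$ is large. Let $V$ be a convex bicycle $(n,k)$-gon with $e_j=e^{i\alpha_j}$, where $\alpha_j$ is non-decreasing and $\alpha_{j+n}=\alpha_j+2\pi$. For every $j$,
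$$
k^2-b^2=\sum_{0\le l<l'<k}4\sin^2\frac{\alpha_{j+l'}-\alpha_{j+l}}2.
$$
For some $j$, one has $\alpha_{j+k-1}-\alpha_j\le2\pi(k-1)/n$. Hence $k^2-b^2=O(n^{-2})$. Applying the same formula to all $j$, we conclude that all exterior angles are $O(1/n)$.

As in the proof of Lemma \ref{butterfly}, the vector $d=e_{j+1}+\dots+e_{j+k-1}$ satisfies $d=e_je_{j+k}\bar d$. That is,
\begin{equation} \label{sines}
\sum_{l=1}^{k-1}\sin x_l=0,\qquad x_l=\alpha_{j+l}-\frac{\alpha_j+\alpha_{j+k}}2.
\end{equation}
Let $\delta_j=\alpha_{j+2}-2\alpha_{j+1}+\alpha_j$. This sequence is $n$-periodic, and it is non-zero if $V$ is not regular. Each sum $x_l+x_{k-l}$ is a fixed linear combination of $\delta_j,\dots,\delta_{j+k-2}$. The function $x-\sin x$ is odd, and its derivative is $O(n^{-2})$ for $x=O(1/n)$. Pairing $l$ with $k-l$ in (\ref{sines}), we obtain
\begin{equation} \label{small}
\Big|\sum_{l=1}^{k-1}x_l\Big|=\Big|\sum_{l=1}^{k-1}(x_l-\sin x_l)\Big|\le\frac{C_1}{n^2}\sum_{l=0}^{k-2}|\delta_{j+l}|.
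\end{equation}

Define a polynomial $R$ by
$$
z+\dots+z^{k-1}-\frac{k-1}2(1+z^k)=(z-1)^2R(z).
$$
Then $\sum x_l=(R(\Sigma)\delta)_j$, where $\Sigma$ is the shift of the index. By (\ref{small}), $\|R(\Sigma)\delta\|\le C_2n^{-2}\|\delta\|$ in $\ell^2(\Z/n\Z)$. The discrete Fourier transform shows that $|R(e^{2\pi im/n})|\le C_2n^{-2}$ for some integer $m\in[0,n/2]$.

For $0<\xi\le1/2$, one has
$$
|R(e^{2\pi i\xi})|=\frac{|H(\xi)|}{4\sin^3\pi\xi},\qquad H(\xi)=\sin\pi k\xi\cos\pi\xi-k\cos\pi k\xi\sin\pi\xi,
$$
and $H'(\xi)=\pi(k^2-1)\sin\pi k\xi\sin\pi\xi$. It follows that $R(1)\ne0$ and that the zeros of $H$ in $(0,1/2]$ are simple. They are the roots of $\tan\pi k\xi=k\tan\pi\xi$ in $(0,1/2)$ and, if $k$ is odd, the point $1/2$. So $m/n$ is within $C/n^2$ of one of them. For large odd $n$, this zero cannot be $1/2$. This proves the first claim.

Cyr \cite{Cy} proved that the equation $\tan\pi k\xi=k\tan\pi\xi$, with an integer $k\ge2$, has no rational roots in $(0,1/2)$. The second claim now follows from the equidistribution of $n\xi$ mod 1 for each of the finitely many roots.
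\proofend

\section{Case study: seventeen vertices} \label{case}

For $(n,k)=(17,4)$, one has $\mu=5$, so there are no closed paths with three or four edges. Instead, we use two closed paths with five edges, whose monodromies commute.

\begin{proposition} \label{seventeen}
Every bicycle $(17,4)$-gon is regular.
\end{proposition}

\proof The lattice $\LL$ contains the vectors $(-1,-4)$ and $(4,-1)$. Let
$$
M=TI+\nu N,\qquad M'=T'I+\nu N'
$$
be the respective monodromies based at $V_0$, written as in (\ref{form}). They have degree 5 in $\lambda$. So $T$ and $T'$ have degree at most 2 in $\nu$, and in each of $N$ and $N'$ one has $\deg u\le1$, $\deg v=1$. Put $\Phi=1-a^2\nu$ and $\Omega=1-b^2\nu$. Then
$$
\det M=\Phi^4\Omega,\qquad \det M'=\Phi\,\Omega^4.
$$

Suppose first that the polynomials $u,v,\bar v$ of $N$ have a common root $\nu_0$. It is real, because $v$ and $\bar v$ are linear. By Lemma \ref{rank}, $M$ is not scalar at $\lambda=1/a$, so $\nu_0\ne1/a^2$. Hence the matrices $L(e_j)$ are invertible near $\lambda^2=\nu_0$. By (\ref{inter}), the matrices $N_j$ for the vector $(-1,-4)$ are all divisible by $\nu-\nu_0$. The quotients have constant $u_j$ and $v_j\ne0$, and they satisfy (\ref{uv}). By Lemma \ref{circle}, the polygon is regular.

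Suppose now that there is no common root. The traceless matrices $N$ and $N'$ commute, so $N'=cN$ with a rational function $c$. As there is no common root, $c$ is a polynomial. Comparing the degrees and the two off-diagonal entries, we see that $c$ is a non-zero real constant. Let $M^*=TI-\nu N$ be the adjugate of $M$; it is the monodromy for the vector $(1,4)$. Then
$$
M'-cM=(T'-cT)I,\qquad M'+cM^*=(T'+cT)I.
$$

The paths for $M$ and $M'$ can both start with the side $e_0$. At $\lambda=1/a$, both matrices therefore annihilate the kernel of $L(e_0)$. So $T'-cT$ is divisible by $\Phi$. Likewise, the paths for $M^*$ and $M'$ can both start with the diagonal $f_0$, so $T'+cT$ is divisible by $\Omega$. On the other hand,
$$
(T'-cT)(T'+cT)=\det M'-c^2\det M=\Phi\,\Omega\,(\Omega^3-c^2\Phi^3).
$$
Thus $\Omega^3-c^2\Phi^3$ is a product of two real polynomials of degree at most one.

Since $a\ne b$, the polynomials $\Phi$ and $\Omega$ have different roots, so $\Omega^3-c^2\Phi^3$ is not zero. It is divisible by $\Omega^2+\beta\,\Omega\Phi+\beta^2\Phi^2$, where $\beta=|c|^{2/3}$. This is a quadratic polynomial without real roots, a contradiction.
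\proofend

\begin{remark}
{\rm The directions of the steps matter here. For $(15,4)$, the lattice contains $(-1,-4)$ and $(-4,-1)$, and the determinants are the same as above. But these two paths can start with a common side and also with a common diagonal. So $\Phi$ and $\Omega$ both divide $T'-cT$, and no contradiction arises. The pair $(15,4)$ is indeed flexible.}
\end{remark}

\end{document}
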